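# The amplitude inequality without finite generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foxby and Iyengar proved that $\operatorname{amp}M\le\operatorname{amp}(M\otimes^{\mathbf L}_RF)$ when $F\neq 0$ has finite flat dimension over a local ring $R$, $F$ is finite over a local homomorphism, and $M$ has degreewise finitely generated homology. We prove the inequality for the local cohomology of an arbitrary complex $M$. It holds with no error term in positive characteristic, where it contains their theorem. It holds with error at most one in mixed characteristic, and with error at most the codepth of $R$ in equal characteristic zero. Examples show that the error one is attained in every mixed characteristic, and that the error can grow linearly with the codepth in equal characteristic zero. We also prove versions for derived complete complexes.

## 1. Introduction

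Rings are commutative and noetherian, and $(R,\mathfrak m,k)$ is local. Complexes are graded homologically and may be unbounded. We write $\sup X$ and $\inf X$ for the supremum and infimum of $\{i: H_i(X)\ne0\}$, and $\operatorname{amp}X=\sup X-\inf X$. A complex is *torsion* if its homology is $\mathfrak m$-power torsion. It is *derived complete* if $X\to\mathbf L\Lambda_{\mathfrak m}X$ is an isomorphism. We set $\operatorname{codepth}R=\operatorname{edim}R-\operatorname{depth}R$.

### Known results

Iversen [Iv] deduced the amplitude inequality for bounded complexes from the New Intersection Theorem [PS, Ro]. Foxby and Iyengar extended it as follows.

> **Theorem** ([FI, Theorem III = Theorem 3.1]). Let $R\to S$ be a local homomorphism, and let $F$ be an $S$-complex with $H(F)$ nonzero and finitely generated and $\operatorname{fd}_RF<\infty$. If $M$ is an $R$-complex with every $H_i(M)$ finitely generated, then $\operatorname{amp}M\le\operatorname{amp}(M\otimes_R^{\mathbf L}F)$.

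The strongest later results I know are of two kinds.

* Christensen, Ferraro and Holm [CFH] weaken the hypothesis on $F$. They allow $F$ to be derived complete [CFH, Corollary 2.9]. Strengthening work of Foxby [Fo], they also prove $\operatorname{amp}\mathbf R\Gamma_{\mathfrak m}M\le\operatorname{amp}\mathbf R\Gamma_{\mathfrak m}(M\otimes^{\mathbf L}_RF)$. In both results the homology modules of $M$ are finitely generated. See [FN] for DG versions.
* Sather-Wagstaff and Wicklein [SW, §3] allow arbitrary torsion complexes $N$, at the cost of an error term. For example, if $P\ne0$ is perfect and its support is defined by $r$ elements, they prove
$$\operatorname{amp}N\le\operatorname{amp}\mathbf R\mathrm{Hom}_R(P,N)+\operatorname{amp}P+2r .$$

### New results

We keep the hypotheses of [FI] on $F$ and remove the finiteness hypothesis on $M$. Put
$$
\varepsilon(R)=\begin{cases}0&\text{if }\operatorname{char}R>0,\\ 1&\text{if }\operatorname{char}R=0\text{ and }\operatorname{char}k>0,\\ \operatorname{codepth}R&\text{if }\operatorname{char}k=0.\end{cases}
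$$

**Theorem A.** *Let $R\to S$ be a local homomorphism. Let $F$ be an $S$-complex with $H(F)$ nonzero and finitely generated and $n=\operatorname{fd}_RF<\infty$. Then every $R$-complex $M$ satisfies*
$$\operatorname{amp}\mathbf R\Gamma_{\mathfrak m}M\ \le\ \operatorname{amp}\mathbf R\Gamma_{\mathfrak m}(M\otimes^{\mathbf L}_RF)+\varepsilon(R).$$
*More precisely, every torsion $R$-complex $N$ satisfies*
$$\sup(N\otimes^{\mathbf L}_RF)=\sup N+n,\qquad \inf(N\otimes^{\mathbf L}_RF)\le\inf N+n+\varepsilon(R).$$

When $\varepsilon(R)=0$, that is, in positive characteristic and for regular rings containing $\mathbb Q$, the amplitude inequality therefore holds for all torsion complexes.

In positive characteristic Theorem A contains the theorem of Foxby and Iyengar. Indeed, the first step of their proof reduces it to the case where $F$ is perfect over $R$. One then applies Theorem A to $\mathbf R\mathrm{Hom}_R(F,R)$ and the Matlis dual of $M$. This uses only torsion complexes with artinian homology modules.

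Put $\operatorname{cd}M=\sup\{i:H^i_{\mathfrak m}(M)\neq0\}$. The inequality for infima is then an intersection theorem for arbitrary modules and complexes:
$$\operatorname{cd}M\le\operatorname{fd}_RF+\operatorname{cd}(M\otimes^{\mathbf L}_RF)+\varepsilon(R).$$

Say that $M$ has *countable type* if its Koszul homology modules on generators of $\mathfrak m$ are countably generated. An example is the derived completion of any complex with countably generated homology.

**Theorem B.** *Let $F\ne0$ be a perfect $R$-complex and $M$ a derived complete $R$-complex.*

1. *If $R$ contains a field, then $\operatorname{amp}M+\operatorname{amp}F\le\operatorname{amp}(M\otimes_R^{\mathbf L}F)+\operatorname{codepth}R$.*
2. *If $\operatorname{char}k>0$ and $M$ has countable type, then $\operatorname{amp}M\le\operatorname{amp}(M\otimes_R^{\mathbf L}F)+\varepsilon(R)$.*

In characteristic zero an error term is unavoidable.

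**Theorem C.** *Let $O$ be a field of characteristic zero and $c\geq 1$, or let $O$ be a discrete valuation ring of mixed characteristic and $c=1$. There exist a local complete intersection $R$ of codepth $9c$, flat and essentially of finite type over $O$ with the same residue field, a perfect $R$-complex $F$, and a torsion $R$-complex $N$ such that*
$$\operatorname{amp}N=c,\qquad\operatorname{amp}(N\otimes^{\mathbf L}_RF)=0 .$$
*The same holds with "derived complete" in place of "torsion".*

So the constant in Theorem A is optimal in every mixed characteristic. In equal characteristic zero, its dependence on the codepth is optimal up to a constant factor. In characteristic zero Theorem A does not reprove the error-free inequality for finitely generated homology; Theorem C shows that this inequality does not extend to all torsion complexes. I do not know whether countability is needed in Theorem B(2).

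## 2. Preliminaries

From now on $\otimes$ denotes the derived tensor product, except where specific complexes, modules or sheaves have been chosen. For a perfect complex $P$ over a ring $A$, put $P^*=\mathbf R\mathrm{Hom}_A(P,A)$. Put $X^\vee=\operatorname{Hom}_A(X,E)$, where $E$ is a faithfully injective $A$-module.

We use the following results from [FI]. Here $X$ is any $A$-complex and $K$ is the Koszul complex on $r$ generators of an ideal $\mathfrak a$.

* **(F1)** [FI, 2.1, 4.1] One has
$$\operatorname{depth}(\mathfrak a,X)=r-\sup(K\otimes X)=-\sup\mathbf R\mathrm{Hom}(A/\mathfrak a,X)=-\sup\mathbf R\Gamma_{\mathfrak a}X,$$
$$\operatorname{width}(\mathfrak a,X)=\inf(K\otimes X)=\inf(A/\mathfrak a\otimes X)=\inf\mathbf L\Lambda_{\mathfrak a}X.$$
* **(F2)** [FI, 2.10] One has $\operatorname{depth}(\mathfrak a,X)=\inf\{\operatorname{depth}X_{\mathfrak q}:\mathfrak q\supseteq\mathfrak a\}$. In particular, $-\sup X=\inf_{\mathfrak q}\operatorname{depth}X_{\mathfrak q}$.
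* **(F3)** [FI, 2.4] Let $A$ be local with residue field $\kappa$, and let $P\neq0$ have bounded homology and finite flat dimension. If $P$ is perfect or $\sup X<\infty$, then $\operatorname{depth}(X\otimes P)=\operatorname{depth}X-\sup(\kappa\otimes P)$.
* **(F4)** [FI, 4.2, 4.4, 4.6] One has $\operatorname{width}(\mathfrak a,X)=\operatorname{depth}(\mathfrak a,X^\vee)$. Over a local ring, width is additive on tensor products. Also $\operatorname{width}(\mathfrak a,X)\le\inf(X\otimes H)$ for every $\mathfrak a$-power torsion module $H$; this follows from [FI, 4.2] by a filtered colimit.
* **(F5)** [FI, 1.4] If $R\to S$ is local and $F$ is an $S$-complex with finitely generated homology, then $\operatorname{fd}_RF=\sup(k\otimes_RF)$.

**Lemma 2.1.** *Let $P$ be an $A$-complex with bounded homology and finite flat dimension. Assume that $P$ is perfect or $\sup X<\infty$. Then*
$$\sup(X\otimes P)=\sup\{\sup(k(\mathfrak q)\otimes P)-\operatorname{depth}X_{\mathfrak q}\ :\ k(\mathfrak q)\otimes P\ne0\}.\tag{1}$$
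*If $P$ is perfect and $\mathfrak q\in\operatorname{Supp}P$, then*
$$\sup(X\otimes P)\ge\operatorname{pd}P_{\mathfrak q}-\operatorname{depth}(\mathfrak q,X),\tag{2}$$
$$\inf(X\otimes P)\le\inf P_{\mathfrak q}+\operatorname{width}(\mathfrak q,X).\tag{3}$$

*Proof.* For (1), apply (F2) to $X\otimes P$ and then (F3) at each prime. Inequality (2) follows from (1) and (F2), since $\operatorname{pd}P_{\mathfrak q'}\ge\operatorname{pd}P_{\mathfrak q}$ for $\mathfrak q'\supseteq\mathfrak q$. For (3), apply (2) to $X^\vee\otimes P^*\simeq(X\otimes P)^\vee$, and use (F4) and $\operatorname{pd}P^*_{\mathfrak q}=-\inf P_{\mathfrak q}$. ∎

If $A$ has prime characteristic $p$, let $P^{(e)}$ be the derived base change of $P$ along the $e$-th power of Frobenius. The next lemma is a version with coefficients of the acyclicity theorems in [PS] and [MW].

**Lemma 2.2.** *Let $A$ have prime characteristic, and let $P$ and $X$ be as in Lemma 2.1. Then $\sup(X\otimes P^{(e)})=\sup(X\otimes P)$. If $P$ is perfect, then also $\inf(X\otimes P^{(e)})=\inf(X\otimes P)$.*

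*Proof.* The complex $k(\mathfrak q)\otimes P^{(e)}$ is the base change of $k(\mathfrak q)\otimes P$ along a power of the Frobenius of the field $k(\mathfrak q)$. So the two have the same supremum, and (1) gives the first claim. For the second, apply the first to $X^\vee$ and $P^*$, noting that $(P^*)^{(e)}\simeq(P^{(e)})^*$. ∎

In characteristic zero we use differential operators in place of Frobenius. We need the following theorem of Lyubeznik [L1, L2]. If $Q=k[[x_1,\dots,x_d]]$ for a field $k$, and $L$ is a module over the ring $D$ of $k$-linear differential operators of $Q$, then $\operatorname{inj\,dim}_QL\le\dim\operatorname{Supp}_QL$.

**Lemma 2.3.** *Let $Q=k[[x_1,\dots,x_d]]$, with maximal ideal $\mathfrak n$. Let $Q'$ be either $Q$ or, if $\operatorname{char}k=0$, a ring $l[[x_1,\dots,x_d,y_1,\dots,y_r]]$ with $l\supseteq k$ a field. Let $\mathfrak q$ be a prime of $Q'$ of height $h$, and let $\mathfrak P$ be a minimal prime of $\mathfrak q+\mathfrak nQ'$. Put $j=\operatorname{ht}\mathfrak P-h$ and $H=H^h_{\mathfrak q}(Q'_{\mathfrak P})$. Then $\Sigma^{d-j}\mathbf R\Gamma_{\mathfrak n}Q$ is a direct summand of $\mathbf R\Gamma_{\mathfrak n}H$ in the derived category of $Q$.*

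*Proof.* Put $T=Q'_{\mathfrak P}$, a regular local ring of dimension $h+j$. We first recall why $H^j_{\mathfrak P}(H)\ne0$; this is the nonvanishing of the highest Lyubeznik number [L1].

We have $H^b_{\mathfrak q}(T)=0$ for $b<h$. For $b>h$, the module $H^b_{\mathfrak q}(T)$ vanishes at all primes of height at most $b$, by the Grothendieck and Hartshorne–Lichtenbaum vanishing theorems [BS, 6.1.2, 8.2.1]. So its support has dimension less than $h+j-b$. In the spectral sequence
$$H^a_{\mathfrak P}(H^b_{\mathfrak q}(T))\Rightarrow H^{a+b}_{\mathfrak P}(T),$$
the only possibly nonzero term of total degree $h+j$ is therefore $H^j_{\mathfrak P}(H)$. It is nonzero because $H^{h+j}_{\mathfrak P}(T)\ne0$. Since $H$ is $\mathfrak q$-power torsion, $H^j_{\mathfrak n}(H)=H^j_{\mathfrak P}(H)\neq0$.

The ring $D$ acts compatibly on $T$ and its localizations. Čech complexes thus make $H$ and all $H^a_{\mathfrak n}(H)$ into $D$-modules. By Lyubeznik's theorem each $H^a_{\mathfrak n}(H)$ is injective over $Q$, hence a direct sum of copies of $E_Q(k)$. A bounded complex with injective homology is the direct sum of its shifted homology modules. So $\Sigma^{-j}E_Q(k)\simeq\Sigma^{d-j}\mathbf R\Gamma_{\mathfrak n}Q$ is a summand of $\mathbf R\Gamma_{\mathfrak n}H$. ∎

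## 3. Proof of Theorem A

Since $\mathbf R\Gamma_{\mathfrak m}(M\otimes F)\simeq\mathbf R\Gamma_{\mathfrak m}M\otimes F$, it suffices to prove the assertions about a torsion complex $N\neq0$. As $N\simeq\mathbf R\Gamma_{\mathfrak m}N$, we may assume that $N$ consists of $\mathfrak m$-power torsion modules. Shifting $F$, we assume $n=0$.

**Step 0: reductions.** By faithful flatness and (F5), we may replace $S$ and $F$ by $\widehat S$ and $\widehat S\otimes_SF$. Since $N\otimes_R\widehat R=N$, we may then replace $R$ by $\widehat R$.

By [AFH, 1.1] there is a factorization $R\to R'\to S$ by local homomorphisms, in which $R\to R'$ is flat, $R'/\mathfrak mR'$ is regular, and $R'\to S$ is surjective. Let $k'$ be the residue field of $R'$. The complex
$$k'\otimes_{R'}F\simeq k'\otimes_{R'/\mathfrak mR'}(k\otimes_RF)$$
has bounded homology, so $F$ is perfect over $R'$. Put $N'=N\otimes_RR'$. Then $N\otimes_RF\simeq N'\otimes_{R'}F$.

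**Step 1: suprema.** Both $N$ and $N\otimes_RF$ are torsion, so by (F1) their depths over $R$ are the negatives of their suprema. If $\sup N<\infty$, then (F3) and (F5) give $\sup(N\otimes_RF)=\sup N$.

Suppose $\sup N=\infty$. Let $\boldsymbol x$ generate $\mathfrak m$, and let $\boldsymbol y$ lift a regular system of parameters of $R'/\mathfrak mR'$. Then $\boldsymbol y$ is $R'$-regular and $R'/(\boldsymbol y)$ is faithfully flat over $R$ [Ma, Corollary to 22.5]. Hence
$$K(\boldsymbol x,\boldsymbol y)\otimes_{R'}N'\simeq (K(\boldsymbol x)\otimes_RN)\otimes_RR'/(\boldsymbol y),$$
and this complex has supremum $\infty$ by (F1). Thus $\operatorname{depth}_{R'}N'=-\infty$. Now (F3) over $R'$ and (F2) give $\sup(N'\otimes_{R'}F)=\infty$.

It remains to prove $\inf(N\otimes_RF)\le\inf N+\varepsilon(R)$.

**Step 2: $R$ has prime characteristic $p$.** Represent $F$ by a bounded complex $P$ of finite free $R'$-modules with fixed bases. For $q=p^e$, the complex $P^{(e)}$ is obtained by raising all matrix entries to the $q$-th power. Put
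$$C_e=\operatorname{coker}(P^{(e)}_1\to P^{(e)}_0).$$

*The module $C_e$ is flat over $R$.* Lemma 2.2 over $R'$, with $X=R'/\mathfrak mR'$, gives $\sup(k\otimes_RP^{(e)})=0$. So $\operatorname{fd}_RP^{(e)}=0$ by (F5). It follows that $P^{(e)}_{\ge0}$ is an $R$-flat resolution of $C_e$, and that $\operatorname{Tor}^R_1(L,C_e)=H_1(L\otimes_RP^{(e)})=0$ for every $R$-module $L$.

Choose $g\in P_0$ with $\partial g\in\mathfrak mP_{-1}$ that represents a nonzero class in $H_0(P/\mathfrak mP)$. Its image in $C_0/\mathfrak mC_0$ is nonzero. Let $g^{[q]}\in P_0^{(e)}$ be obtained by raising the coordinates of $g$ to the $q$-th power, and let $c_e$ be its image in $C_e$. Then
$$\partial(g^{[q]})\in\mathfrak m^{[q]}P^{(e)}_{-1}\qquad\text{and}\qquad c_e\notin\mathfrak mC_e.\tag{4}$$
The first assertion holds because $\partial(g^{[q]})=(\partial g)^{[q]}$. For the second, note that $C_e/\mathfrak mC_e$ is the base change of $C_0/\mathfrak mC_0$ along the $e$-th Frobenius of the regular ring $R'/\mathfrak mR'$, with $c_e$ corresponding to $1\otimes c_0$. This Frobenius is faithfully flat by Kunz's theorem [Ku], so $1\otimes c_0\neq0$.

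Now let $w\in N_j$ be a cycle with nonzero class $[w]$. Choose $e$ with $\mathfrak m^{[q]}w=0$. By (4), $w\otimes g^{[q]}$ is a cycle in $N\otimes_RP^{(e)}$. The chain map $P^{(e)}\to C_e$ sends its class to
$$[w]\otimes c_e\in H_j(N)\otimes_RC_e=H_j(N\otimes_RC_e).$$
Let $J\subseteq\mathfrak m$ be the annihilator of $[w]$. By flatness, $c\mapsto[w]\otimes c$ embeds $C_e/JC_e$ in $H_j(N)\otimes_RC_e$. So $[w]\otimes c_e\ne0$ by (4), and hence $H_j(N\otimes_RP^{(e)})\neq0$. Lemma 2.2 gives
$$\inf(N'\otimes_{R'}P)=\inf(N'\otimes_{R'}P^{(e)})\le j.$$
This holds for every $j$ with $H_j(N)\ne0$, as required.

**Step 3: $\operatorname{char}k=p>0$.** Put $\bar R=R/pR$, $\bar N=\bar R\otimes_RN$ and $\bar F=\bar R\otimes_RF$. The map $\bar R\to R'/pR'$ is flat with regular closed fibre. The complex $\bar F$ is perfect over $R'/pR'$ and satisfies $\sup(k\otimes_{\bar R}\bar F)=0$. The complex $\bar N$ is torsion. Step 2 and (F1) give
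$$\inf(N\otimes_RF)\le\inf(\bar R\otimes_RN\otimes_RF)=\inf(\bar N\otimes_{\bar R}\bar F)\le\inf\bar N=\inf(K(p)\otimes_RN).$$
There are exact sequences
$$0\to H_j(N)/pH_j(N)\to H_j(K(p)\otimes N)\to(0:_{H_{j-1}(N)}p)\to0.\tag{5}$$
If $H_j(N)\neq0$, then $(0:_{H_j(N)}p)\ne0$ because $N$ is torsion. Hence $\inf(K(p)\otimes N)\le\inf N+1$.

If $\operatorname{char}R>0$, then $p$ is nilpotent, so $H_j(N)\neq 0$ implies $H_j(N)/pH_j(N)\ne0$. In that case $\inf(K(p)\otimes N)\le\inf N$.

**Step 4: $\operatorname{char}k=0$.** We choose a specific factorization in Step 0. Write $R=Q/J$ with $Q=k[[x_1,\dots,x_d]]$ and $d=\operatorname{edim}R$. In characteristic zero, the image of $k$ in $S$ lies in a coefficient field $l$ of $S$. So $Q\to S$ extends to a surjection $Q'=l[[\boldsymbol x,\boldsymbol y]]\to S$. Take $R'=Q'/JQ'$. Then $N'=N\otimes_QQ'$.

Let $\mathfrak q$ be minimal in $\operatorname{Supp}_{R'}F$, and regard it also as a prime of $Q'$. Take $\mathfrak P$, $j$ and $H$ as in Lemma 2.3. Since $N$ is torsion,
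$$N'\otimes_{Q'}H\simeq N\otimes_QH\simeq N\otimes_Q\mathbf R\Gamma_{\mathfrak n}H .$$
By Lemma 2.3 this complex has $\Sigma^{d-j}N$ as a summand. So (F4) gives
$$\operatorname{width}(\mathfrak q,N')\le\inf N+d-j.\tag{6}$$
By its Koszul description, this width is the same over $Q'$ and over $R'$.

On the other hand,
$$\operatorname{depth}R=\operatorname{depth}(\mathfrak mR',F)\le\operatorname{depth}F_{\mathfrak P}\le\operatorname{depth}F_{\mathfrak q}+j=j-\sup F_{\mathfrak q}.$$
The first equality is (F3) over $R$, with $n=0$. The first inequality is (F2). The second follows from [FI, 2.11(3)] and (F2), since $\dim(R'/\mathfrak q)_{\mathfrak P}=j$. The last equality holds because $H(F_{\mathfrak q})$ has finite length.

Thus $\inf F_{\mathfrak q}\le j-\operatorname{depth}R$. Together with (3) and (6), this gives
$$\inf(N'\otimes_{R'}F)\le\inf N+d-\operatorname{depth}R=\inf N+\varepsilon(R).\qquad∎$$

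## 4. Derived complete complexes

We use the following standard facts [GM, AJL]. If $M$ is derived complete, then $\mathbf R\mathrm{Hom}(X,M)$ is derived complete and isomorphic to $\mathbf R\mathrm{Hom}(\mathbf R\Gamma_{\mathfrak m}X,M)$, for every $X$.

Let $K_t$ be the Koszul complex on the $t$-th powers of fixed generators of $\mathfrak m$. These complexes form an inverse system, and
$$\mathbf R\Gamma_{\mathfrak m}X\simeq\operatorname{hocolim}_t(K_t^*\otimes X),\qquad\mathbf L\Lambda_{\mathfrak m}X\simeq\operatorname{holim}_t(K_t\otimes X).$$
Write $T_j(X)$ for the tower $(H_j(K_t\otimes X))_t$. For derived complete $X$ there are exact sequences
$$0\to{\lim}^1\,T_{j+1}(X)\to H_j(X)\to\lim T_j(X)\to0.\tag{7}$$

In Theorem B we may assume $M\ne0$. Both $M$ and $M\otimes F$ are derived complete, so (F1) and (F4) give
$$\inf(M\otimes F)=\inf M+\inf F.$$
Only the suprema need to be estimated.

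### Proof of Theorem B(1)

The complex $M\simeq\mathbf L\Lambda_{\mathfrak m}M$ is a derived complete $\widehat R$-complex, and $M\otimes_RF\simeq M\otimes_{\widehat R}(\widehat R\otimes_RF)$. So we may assume that $R$ is a quotient of $Q=k[[x_1,\dots,x_d]]$ with $d=\operatorname{edim}R$.

Choose $\mathfrak q\in\operatorname{Ass}H_{\sup F}(F)$, and let $h$ be its height as a prime of $Q$. Apply Lemma 2.3 with $Q'=Q$, so that $j=d-h$. Since $M$ is derived complete, the lemma shows that $\Sigma^{-h}M$ is a summand of
$$\mathbf R\mathrm{Hom}_Q(\mathbf R\Gamma_{\mathfrak n}H,M)\simeq\mathbf R\mathrm{Hom}_Q(H,M)\simeq\mathbf R\mathrm{Hom}_Q(H,\mathbf R\Gamma_{\mathfrak q}M).$$
Hence $\sup M-h\le-\operatorname{depth}(\mathfrak q,M)$.

By the choice of $\mathfrak q$ we have $\operatorname{depth}F_{\mathfrak q}=-\sup F$. So (F3) gives
$$\operatorname{pd}_{R_{\mathfrak q}}F_{\mathfrak q}=\operatorname{depth}R_{\mathfrak q}+\sup F=h-\operatorname{pd}_{Q_{\mathfrak q}}R_{\mathfrak q}+\sup F\ge h-\operatorname{codepth}R+\sup F.$$
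Now (2) yields $\sup(M\otimes F)\ge\sup M+\sup F-\operatorname{codepth}R$. ∎

### Two further ingredients

The first requires finite generation of neither factor. Its case $t=1$ is elementary in all characteristics; compare [IMSW, Lemma 3.1].

**Proposition 4.1.** *Let $R$ have prime characteristic $p$. Let $F$ have bounded homology and finite flat dimension, and assume that $F$ is perfect or $\sup M<\infty$. Suppose that the maps*
$$H_i(F)\to H_i(k\otimes F)\qquad\text{and}\qquad H_s(M)\to H_s(R/\mathfrak m^t\otimes M)$$
*are nonzero, for some integers $i,s,t$. Then $\sup(M\otimes F)\ge s+i$.*

*Proof.* Assume $i=0$. The complex $k\otimes F$ is a direct sum of shifts of $k$, so the hypothesis on $F$ gives a factorization $R\to F\to k$ of the canonical surjection in the derived category. Base change along Frobenius, with $q=p^e\ge t$, gives a factorization
$$R\to F^{(e)}\to k^{(e)}\to H_0(k^{(e)})=R/\mathfrak m^{[q]}\to R/\mathfrak m^t$$
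of the canonical surjection. Tensoring with $M$ shows that $H_s(M\otimes F^{(e)})\ne0$. Now apply Lemma 2.2. ∎

A tower $(V_t)$ is *pro-zero* if for each $t$ some transition map $V_u\to V_t$ is zero. The next lemma is a linear version of an observation of Gray [Gr].

**Lemma 4.2.** *A tower $(V_t)$ of vector spaces of countable dimension with $\lim V_t=\lim^1V_t=0$ is pro-zero.*

*Proof.* Fix $t$, and let $I_u$ be the image of $V_u\to V_t$. The tower $(I_u)_{u\geq t}$ is a quotient of $(V_u)_{u\geq t}$, so $\lim^1I_u=0$. Hence $V_t\to\lim_uV_t/I_u$ is surjective. If the chain $(I_u)$ did not stabilize, the target would be a product of infinitely many nonzero vector spaces, which has uncountable dimension. So the images stabilize. The stable images form a tower with surjective maps and limit zero, so they vanish. ∎

### Proof of Theorem B(2)

Assume $\inf F=0$. We must show that $\sup(M\otimes F)\ge\sup M-\varepsilon(R)$.

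The isomorphism $M\simeq\mathbf R\mathrm{Hom}(\mathbf R\Gamma_{\mathfrak m}R,\mathbf R\Gamma_{\mathfrak m}M)$ gives $\sup M\le\dim R-\operatorname{depth}M$. If $\sup M=\infty$, then $\operatorname{depth}M=-\infty$, and (F3) gives $\sup(M\otimes F)=\infty$. So assume that $s=\sup M$ is finite.

*Case 1: $R$ has prime characteristic.* Suppose for contradiction that $H_j(M\otimes F)=0$ for all $j\ge s$.

The complex $K_t\otimes F$ is built from $K_1$ by finitely many shifts and cones, so the terms of $T_j(M\otimes F)$ are countably generated. Each is killed by a power of $\mathfrak m$. Thus $T_j(M\otimes F)$ is a tower of vector spaces of countable dimension over a coefficient field of $\widehat R$. By (7) and Lemma 4.2, it is pro-zero for $j\ge s+1$.

Let $I$ be any injective $R$-module. For every complex $X$,
$$H_{-j}(\mathbf R\Gamma_{\mathfrak m}\operatorname{Hom}(X,I))=\operatorname{colim}_t\operatorname{Hom}(H_j(K_t\otimes X),I).$$
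Put $N=\mathbf R\Gamma_{\mathfrak m}\operatorname{Hom}(M,I)$. Then $N\otimes F^*\simeq\mathbf R\Gamma_{\mathfrak m}\operatorname{Hom}(M\otimes F,I)$ has infimum at least $-s$. Since $\operatorname{fd}F^*=0$, Theorem A gives $\inf N\ge-s$. Therefore
$$\operatorname{colim}_t\operatorname{Hom}(H_{s+1}(K_t\otimes M),I)=0 .$$
For each $t$, apply this to an embedding of $H_{s+1}(K_t\otimes M)$ in an injective module. It follows that $T_{s+1}(M)$ is pro-zero.

By (7), the map $H_s(M)\to H_s(K_t\otimes M)$ is now nonzero for some $t$. The complex $K_t$ is isomorphic to a complex of $\mathfrak m$-power torsion modules. Hence $R\to K_t$ factors in the derived category through $R\to R/\mathfrak m^u$ for some $u$. So $H_s(M)\to H_s(R/\mathfrak m^u\otimes M)$ is nonzero. Proposition 4.1 with $i=0$ gives $\sup(M\otimes F)\ge s$, a contradiction.

*Case 2: general $R$ with $\operatorname{char}k=p$.* Put $\bar R=R/pR$ and $\bar M=\mathbf R\mathrm{Hom}_R(\bar R,M)$. This is a derived complete $\bar R$-complex. It has countable type, because $K_1\otimes\bar M\simeq\mathbf R\mathrm{Hom}_R(\bar R,K_1\otimes M)$ and $H(K_1\otimes M)$ is bounded above and countably generated. By Case 1 and (F1),
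$$\sup(M\otimes_RF)\ge\sup\mathbf R\mathrm{Hom}_R(\bar R,M\otimes_RF)=\sup\big(\bar M\otimes_{\bar R}(\bar R\otimes_RF)\big)\ge\sup\bar M=\sup(K(p)\otimes M)-1.$$
Nakayama's lemma for derived complete complexes [FI, 1.9] gives $H_s(M)\ne pH_s(M)$. So by (5), applied to $M$, the right-hand side is at least $s-1$. If $\operatorname{char}R>0$, then $p$ is nilpotent, so $(0:_{H_s(M)}p)\ne0$ and the right-hand side equals $s$. ∎

## 5. Proof of Theorem C

Let $O$ be a field of characteristic zero or a discrete valuation ring of mixed characteristic. Let $X$ and $Y$ be matrices of indeterminates of sizes $3\times6$ and $6\times3$. Put
$$A=O[X,Y]/(\text{entries of }XY).$$
Give the entries of $X$ bidegree $(1,0)$ and those of $Y$ bidegree $(0,1)$. With suitable twists,
$$P:\quad0\to A^3\xrightarrow{\,Y\,}A^6\xrightarrow{\,X\,}A^3\to0$$
is a bigraded complex in homological degrees $2,1,0$. Let $U\subset\operatorname{Spec}A$ be the open set where both $X$ and $Y$ have rank $3$. The complex $P$ is exact on $U$.

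The examples rest on the following lower bound for degrees.

**Proposition 5.1.** *For $i=0,1$, the module $H^i(U,\mathcal O_U)$ is nonzero. Its component of bidegree $(a,b)$ is finitely generated over $O$, and vanishes if $a+b<-3$.*

*Proof.* Let $G$ be the Grassmannian over $O$ of rank $3$ subbundles of $O^6$, with tautological sequence $0\to\mathcal R\to\mathcal O^6\to\mathcal Q\to0$. The map $\pi\colon U\to G$ given by $(X,Y)\mapsto\operatorname{im}Y=\ker X$ identifies $U$ with
$$\operatorname{Isom}(\mathcal Q,\mathcal O^3)\times_G\operatorname{Isom}(\mathcal O^3,\mathcal R).$$
So $\pi$ is affine. The component of bidegree $(a,b)$ of $\pi_*\mathcal O_U$ is $\mathcal A_a(\mathcal Q)\otimes\mathcal A_b(\mathcal R^*)$, where for a bundle $\mathcal E$ of rank $3$ we put
$$\mathcal A_a(\mathcal E)=\operatorname{colim}_s\ \operatorname{Sym}^{a+3s}(\mathcal E^{\oplus3})\otimes(\det\mathcal E)^{-s}.$$
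The transition maps are multiplication by the determinant.

*A filtration.* For a nonincreasing $\alpha\in\mathbb Z^3$, let $S_\alpha\mathcal E$ be the Schur module. We normalize by $S_{(m,0,0)}=\operatorname{Sym}^m$ and $S_{\alpha+(1,1,1)}=S_\alpha\otimes\det$.

By the Cauchy formula [ABW, III.1.4], $\operatorname{Sym}^m(\mathcal E^{\oplus3})$ has a natural filtration by spans of products of minors. It has one quotient $S_\alpha\mathcal E\otimes_OS_\alpha(O^3)$ for each partition $\alpha$ of $m$ with at most three parts. The multiples of the determinant form the step of the filtration that contains exactly the quotients with $\alpha_3>0$.

Hence $\mathcal A_a(\mathcal E)$ has an exhaustive increasing filtration with one quotient for each nonincreasing $\alpha\in\mathbb Z^3$ of sum $a$. That quotient is a finite direct sum of copies of $S_\alpha\mathcal E$. Consequently $\mathcal A_a(\mathcal Q)\otimes\mathcal A_b(\mathcal R^*)$ has an exhaustive filtration $0=\mathcal F_0\subset\mathcal F_1\subset\cdots$ with one quotient for each pair $(\alpha,\beta)$ with $|\alpha|=a$ and $|\beta|=b$. That quotient is a finite direct sum of copies of
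$$\mathcal V_{\alpha,\beta}=S_\alpha\mathcal Q\otimes S_\beta\mathcal R^*.$$
Over a field of characteristic zero these filtrations split.

*Cohomology of the quotients.* Let $\mathrm{Fl}$ be the scheme of complete flags in $O^6$. For $\lambda\in\mathbb Z^6$ let $\mathcal L_\lambda$ be the associated line bundle. We use the following facts [Ja, II.2.6, II.4.5, II.5.5].

* Over any field, $H^0(\mathcal L_\lambda)\ne0$ exactly when $\lambda$ is nonincreasing. In that case the higher cohomology vanishes (Kempf).
* Over a field of characteristic zero, $H^1(\mathcal L_\lambda)\ne0$ exactly when replacing some adjacent pair $(\lambda_r,\lambda_{r+1})$ by $(\lambda_{r+1}-1,\lambda_r+1)$ makes $\lambda$ nonincreasing (Bott).

Schur modules are the modules of sections of the line bundles with nonincreasing weight. So Kempf vanishing on the fibres of $\mathrm{Fl}\to G$ gives
$$H^i(G,\mathcal V_{\alpha,\beta})=H^i(\mathrm{Fl},\mathcal L_\lambda),\qquad\lambda=(\alpha_1,\alpha_2,\alpha_3,-\beta_3,-\beta_2,-\beta_1).$$

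These are finitely generated $O$-modules. For $i=0,1$ they are torsion-free. This needs proof only when $i=1$ and $O$ is a discrete valuation ring. If $\lambda$ is nonincreasing, then $H^1=0$ by Kempf vanishing. Otherwise $\mathcal L_\lambda$ has no sections on the closed fibre, so a uniformizer acts injectively on $H^1$.

Nonvanishing for $i=0,1$ can therefore be tested over the fraction field of $O$. If $H^0\neq0$, then $\lambda$ is nonincreasing. If $H^1\ne0$, then the index in Bott's theorem satisfies $\lambda_r<\lambda_{r+1}$, so $r=3$ and
$$(\alpha_1,\ \alpha_2,\ -\beta_3-1,\ \alpha_3+1,\ -\beta_2,\ -\beta_1)$$
is nonincreasing. In both cases
$$\alpha_2+\beta_3\ge-1,\qquad\alpha_3+\beta_2\ge-1,\qquad\text{and hence}\quad\alpha_1+\beta_1\ge-1.$$
Adding the three inequalities gives $a+b\ge-3$.

The first two inequalities also give $\alpha_1+\beta_1\le a+b+2$. Since $\alpha_1\ge a/3$ and $\beta_1\ge b/3$, both $\alpha_1$ and $\beta_1$ are bounded above in terms of $(a,b)$. So for fixed $(a,b)$, only finitely many $\mathcal V_{\alpha,\beta}$ have nonzero $H^0$ or $H^1$.

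*Conclusion.* We have $H^i(U,\mathcal O_U)_{(a,b)}=\operatorname{colim}_sH^i(G,\mathcal F_s)$. The map $H^i(G,\mathcal F_{s-1})\to H^i(G,\mathcal F_s)$ is surjective whenever $H^i(G,\mathcal F_s/\mathcal F_{s-1})=0$. This proves the finite generation and the vanishing.

Finally, $1\in H^0(U,\mathcal O_U)$ is nonzero. Over the fraction field the filtration splits, and the pair $\alpha=\beta=(0,0,-1)$ contributes a nonzero $H^1$ by Bott's theorem. ∎

*Proof of Theorem C.* Let $\mathfrak M$ be the ideal of $A$ generated by the maximal ideal of $O$ and the entries of $X$ and $Y$. Put $R=A_{\mathfrak M}$.

Over any field, the pairs $(X,Y)$ with $XY=0$ and $\operatorname{rank}Y=r$ form a variety of dimension
$$r(9-r)+3(6-r)\le27=36-9 .$$
So the nine quadrics defining $A$ form a regular sequence on the closed fibre. Hence $R$ is flat over $O$ and is a complete intersection of codepth $9$.

Let $C$ be the Čech complex of $\mathcal O_U$ for the cover by the open sets $D(\Delta\Delta')$, where $\Delta$ and $\Delta'$ run over the maximal minors of $X$ and $Y$. It is a complex of bigraded $A$-modules, which we index cohomologically. Since $P$ is exact on $U$, the complex $C\otimes_AP$ is acyclic.

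Let $W=\tau^{\le1}C\subseteq C$ be the canonical truncation. The complex $C/W$ has cohomology only in degrees at least $2$, and $P$ lies in cohomological degrees $-2,-1,0$. So $(C/W)\otimes_AP$ has no cohomology in negative degrees. Therefore
$$H^i(W\otimes_AP)\cong H^{i-1}((C/W)\otimes_AP)=0\qquad\text{for }i\le0.$$
Also $W\otimes_AP$ is zero in degrees above $1$. Thus it has cohomology only in degree $1$.

Let $E_O$ be the injective hull of the residue field of $O$. Form the bigraded dual
$$N=\bigoplus_{(a,b)}\operatorname{Hom}_O(W_{(a,b)},E_O),$$
a complex of $A$-modules. By Proposition 5.1, $H_i(N)\ne0$ exactly for $i=0,1$.

Every element of $H(N)$ is killed by a power of the maximal ideal of $O$, because the components of $H(W)$ are finitely generated over $O$. It is also killed by a power of $(X,Y)$, because the total degrees of $H(W)$ are bounded below. So $H(N)$ is $\mathfrak M$-power torsion, and localizing $N$ at $\mathfrak M$ does not change its homology. We regard $N$ as a torsion $R$-complex.

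Put $F=P^*_{\mathfrak M}$. The complex $N\otimes_AP^*$ is the bigraded dual of $W\otimes_AP$, so $N\otimes_RF$ has homology only in degree $1$. It is nonzero by the equality of suprema in Theorem A. Thus $\operatorname{amp}N=1$ and $\operatorname{amp}(N\otimes_RF)=0$. This proves the case $c=1$.

If $O$ is a field, take the $c$-fold tensor powers of $A$, $P^*$ and $N$ over $O$, and localize at the homogeneous maximal ideal. The resulting ring is a complete intersection of codepth $9c$. By the Künneth formula, $N^{\otimes c}$ is torsion of amplitude $c$, and its tensor product with $(P^*)^{\otimes c}$ has nonzero homology exactly in degree $c$.

Finally, for any of these examples let $M=N^\vee$ be the Matlis dual. It is derived complete because $N$ is torsion. We have $\operatorname{amp}M=c$, and $M\otimes_RF^*\simeq(N\otimes_RF)^\vee$ has amplitude $0$. ∎
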